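# Thermodynamics of the Schwarzschild black hole to all orders in non-commutative gauge theory of gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Black holes in the non-commutative (NC) gauge theory of gravity have been studied at low orders in the NC parameter $\Theta$. When the twist involves the radius, the known metrics depend on the tetrad and their corrections diverge at the horizon. We define deformed metrics that do not depend on the tetrad, and we sum the Seiberg–Witten (SW) series exactly. For the twist $[r,v]=i\Theta$, with $v$ the advanced time, the result is a closed-form black hole with a regular Killing horizon. With the standard SW map for a Lorentz vector, we obtain its temperature, entropy and heat capacity at every mass. It has a maximal temperature, exactly one Davies point, and a stable branch that ends at a minimal mass with non-zero temperature. With the covariant completion of Chamseddine's tetrad, a horizon exists for every mass $m$ and the temperature remains of order $1/m$. In both cases the cold remnant suggested by the second-order formula is absent. We also show how the $r$–$t$ and $r$–$\phi$ twists fail to give a regular Killing horizon.

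**Keywords:** non-commutative geometry, gauge gravity, Seiberg–Witten map, black hole thermodynamics.

## 1 Introduction

General relativity describes gravity accurately from planetary orbits to black hole mergers, but it does not tell us how a black hole ends. Hawking [1] found that a Schwarzschild black hole radiates at the temperature $1/(8\pi m)$, which grows without bound during evaporation. A minimal length may change this. For example, Nicolini, Smailagic and Spallucci [2] smeared the source of the field and obtained a maximal temperature followed by a cold remnant.

NC gauge theory deforms the gravitational field itself. One postulates
$$[x^\mu,x^\nu]=i\Theta\,\vartheta^{\mu\nu},\qquad X*Y=X\exp\Big(\tfrac{i\Theta}{2}\vartheta^{\mu\nu}\overleftarrow\partial_\mu\overrightarrow\partial_\nu\Big)Y, \tag{1.1}$$
with a constant antisymmetric $\vartheta^{\mu\nu}$, called the twist. The SW map [3] then expresses the deformed fields through the ordinary ones. Chamseddine [4] obtained a deformed tetrad in this way, and Chaichian, Tureanu and Zet [5] applied it to the Schwarzschild solution. Touati and Zaim [6] chose the $r$–$\phi$ twist. At order $\Theta^2$ they reported a maximal temperature, a phase transition and a remnant of zero temperature.

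Later work has put this scenario in doubt. Jurić, Kumara and Požar [7] corrected the second-order tetrad and found that, among the twists they examined, only those without $\partial_r$ leave the metric regular at the horizon. Araújo Filho and Lobo [8] rejected the horizon and surface gravity of Ref. [6]. The non-radial $t$–$\theta$ twist gives no correction to the temperature at second order [9]. Perturbative studies continue [10, 11], and Ref. [11] acknowledges that the results depend on the tetrad. For Kerr, Qiu, Di Grezia and Esposito [12] found poles in the corrected temperature and attributed them to a breakdown of the expansion. To our knowledge, the series has not been summed for a black hole with a radial twist.

In this paper we remove the tetrad dependence and carry out the summation. The twist that gives a regular horizon is $[r,v]=i\Theta$, which Ho, Shao and Yoda [13] used for radiation on a Vaidya background. We use it to deform the metric, and we derive the thermodynamics exactly in $\Theta$.

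Section 2 constructs the metric and compares the radial twists. Section 3 treats the mass, temperature, entropy, heat capacity, free energy and pressure. Section 4 gives our conclusions and their limits. We set $G=c=\hbar=k_B=1$ and take $\Theta>0$.

## 2 Non-commutative gauge theory of a Schwarzschild black hole

### 2.1 A metric independent of the tetrad

Put $s=i\Theta$. We regard the spin connection $\omega_\mu$ as a $4\times4$ matrix and the tetrad $e_\mu$ as a column. Let $\hat D_\mu=\partial_\mu+\hat\omega_\mu*$, and let $\hat R_{\mu\nu}$ be its curvature. The SW equations for a connection and a vector $\Phi$ are [3, 14]
$$\partial_s\hat\omega_\mu=-\tfrac14\vartheta^{\alpha\beta}\{\hat\omega_\alpha,\partial_\beta\hat\omega_\mu+\hat R_{\beta\mu}\}_*,\qquad 
\partial_s\hat\Phi=-\tfrac14\vartheta^{\alpha\beta}\hat\omega_\alpha*(\partial_\beta+\hat D_\beta)\hat\Phi. \tag{2.1}$$
They determine unique power series from the ordinary fields at $s=0$. Their defining property is that the transformation $\delta\omega_\mu=\partial_\mu\lambda+[\omega_\mu,\lambda]$, $\delta\Phi=-\lambda\Phi$ induces
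$$\delta\hat\omega_\mu=\partial_\mu\hat\Lambda+[\hat\omega_\mu,\hat\Lambda]_*,\qquad \delta\hat\Phi=-\hat\Lambda*\hat\Phi,\qquad \partial_s\hat\Lambda=\tfrac14\vartheta^{\alpha\beta}\{\partial_\alpha\hat\Lambda,\hat\omega_\beta\}_*, \tag{2.2}$$
where $\hat\Lambda=\lambda$ at $s=0$.

Chamseddine's tetrad $\hat e_\mu$ results from applying (2.1) to the Poincaré connection $\Omega_\mu=\begin{pmatrix}\omega_\mu&e_\mu\\0&0\end{pmatrix}$. By (2.2), a pure Lorentz transformation then induces the translation $\frac s4\vartheta^{\alpha\beta}(\partial_\alpha\lambda)e_\beta+O(s^2)$. Hence $\hat e_\mu$ is not covariant, and a metric built from it depends on the frame.

The usual remedy in Poincaré gauge theory is a compensating vector [15]. Take $\Phi=(0,0,0,0,1)^T$, so that $D_\mu\Phi=(e_\mu,0)^T$. Its SW image has the form $(\hat\xi,1)^T$, and
$$\hat D_\mu\hat\Phi=(\hat E_\mu,0)^T,\qquad \hat E_\mu=\hat e_\mu+\hat D_\mu\hat\xi .$$
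To find the equation for $\hat E_\mu$, use (2.1) and the rule that $\partial_s$ acting on a product $X*Y$ gives the extra term $\frac12\vartheta^{\alpha\beta}\partial_\alpha X*\partial_\beta Y$. With hats and stars suppressed,
$$\begin{aligned}-4\,\partial_sD_\mu\Phi=\vartheta^{\alpha\beta}\big[&\,\Omega_\alpha(2\partial_\beta+\Omega_\beta)\partial_\mu\Phi+2(\partial_\mu\Omega_\alpha-\partial_\alpha\Omega_\mu+\Omega_\mu\Omega_\alpha)D_\beta\Phi\\&+\Omega_\alpha(2\partial_\beta\Omega_\mu+\Omega_\beta\Omega_\mu-2\Omega_\mu\Omega_\beta)\Phi\big].\end{aligned}$$
This is the case $\gamma=1$ of
$$\partial_s\hat E_\mu=-\tfrac14\vartheta^{\alpha\beta}\Big[\hat\omega_\alpha*(\partial_\beta+\hat D_\beta)\hat E_\mu-2\gamma\,\hat R_{\alpha\mu}*\hat E_\beta\Big],\qquad \hat E_\mu|_{s=0}=e_\mu . \tag{2.3}$$
The first-order form of this identity is known for spinors [16].

The case $\gamma=0$ is the standard map (2.1) with $e_\mu$ treated as a Lorentz vector, a viewpoint also taken in Ref. [17]. The two cases differ by a covariant term, which is an instance of the known freedom in the SW map [18]. We treat both. We call $\gamma=0$ the *minimal* tetrad and $\gamma=1$ the *completed Chamseddine* tetrad.

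The last term in (2.3) is covariant, so $\delta\hat E_\mu=-\hat\Lambda*\hat E_\mu$ in both cases. For real $\Theta$, Eqs. (2.1) and (2.2) preserve the conditions $\hat\omega_\mu^\dagger\eta=-\eta\hat\omega_\mu$ and $\hat\Lambda^\dagger\eta=-\eta\hat\Lambda$. Therefore the real symmetric tensor
$$\hat g_{\mu\nu}=\operatorname{Re}\big(\hat E_\mu^\dagger\,\eta*\hat E_\nu\big) \tag{2.4}$$
has zero variation. Each of its orders in $\Theta$ is a local expression, invariant under constant and infinitesimal local Lorentz transformations. **The metric (2.4) is thus independent of the tetrad to all orders.** In particular, the diagonal tetrad of Ref. [5] and the non-diagonal tetrad of Ref. [6] give the same result.

### 2.2 Reduction to the Hopf equation

Let $\vartheta^{ry}=-\vartheta^{yr}=1$, where $\partial_y$ is a Killing vector. We choose a frame that is independent of $y$ and has $\omega_r=0$. The flow preserves both properties, and all star products become ordinary products. With $W=\hat\omega_y$ and a prime for $\partial_r$, the equations become
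$$\partial_s\hat\omega_\mu=\tfrac12\{W,\hat\omega_\mu'\},\qquad 
\partial_s\hat E_\mu=\tfrac12\Big[W\hat E_\mu'+\gamma\big(\hat\omega_\mu'\hat E_y+\hat R_{\mu y}\hat E_r\big)\Big], \tag{2.5}$$
where $\hat R_{\mu y}=\partial_\mu W+[\hat\omega_\mu,W]$.

Suppose $\omega_y$ is diagonal in an $r$-independent basis. Then $W$ stays diagonal, and each eigenvalue obeys the Hopf equation $\partial_sw=ww'$. A link between the abelian SW map and fluid flow was described in Ref. [19]. For an initial eigenvalue $h(r)$, define $\rho(r,s)$ and $\tau(r,s)$ by
$$r=\rho-s\,h(\rho),\qquad \int_\tau^\rho h=\tfrac12 s\,h(\rho)^2. \tag{2.6}$$
The first relation gives $w=h(\rho)$. Differentiating both relations gives $h(\tau)\,d\tau=w\,dr+\frac12w^2ds$, so that
$$w=h(\tau)\,\tau',\qquad \partial_s\tau=\tfrac12w\,\tau'. \tag{2.7}$$
In the eigenbasis, each component $X$ of $\hat E_r$ or $\hat E_y$ obeys $\partial_sX=\frac12(wX'+\gamma w'X)$. By (2.7), the solution with initial value $X_0(r)$ is
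$$X=(\tau')^\gamma X_0(\tau). \tag{2.8}$$

### 2.3 The exact metric

Start from $ds^2=-f\,dv^2+2\,dv\,dr+r^2d\Omega^2$, put $u=f'/2$, and take $y=v$. The vector $\partial_r$ at fixed $v$ generates the ingoing null geodesics and is regular on the future horizon. We use the frame
$$e^+=dv,\quad e^-=\tfrac12f\,dv-dr,\quad e^2=r\,d\theta,\quad e^3=r\sin\theta\,d\phi,\qquad \eta_{+-}=-1 .$$
Here $\omega_r=0$ and $\omega_v=\mathrm{diag}(u,-u,0,0)$.

Let $w,\rho,\tau$ belong to $h=u$. The functions for $h=-u$ follow from $s\to-s$. They are $-\bar w,\bar\rho,\bar\tau$. For $\mu=v,r$, Eq. (2.8) gives
$$\hat E^+_\mu=(\tau')^\gamma e^+_\mu(\tau),\qquad \hat E^-_\mu=(\bar\tau')^\gamma e^-_\mu(\bar\tau). \tag{2.9}$$

The angular components are undeformed for $\gamma=0$. For $\gamma=1$, the entries $(\omega_\theta)^2{}_+=f/2$ and $(\omega_\theta)^2{}_-=-1$ flow to $f(\tau)/2$ and $-1$. Equations (2.5) and (2.7) then give
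$$\partial_s\hat E^2_\theta=\tfrac12\big(w\tau'-\bar w\bar\tau'\big)=\partial_s(\tau+\bar\tau).$$
The same computation gives $\hat E^3_\phi=\sin\theta\,\hat E^2_\theta$, and no other component has a source. Substitution in (2.4) yields, for $\gamma=0,1$,
$$\boxed{\begin{gathered}d\hat s^2=-\operatorname{Re}\!\big[(\tau')^{2\gamma}f(\tau)\big]dv^2+2\operatorname{Re}\!\big[(\tau')^{2\gamma}\big]dv\,dr+\hat r^2d\Omega^2,\\ \hat r=r+2\gamma(\operatorname{Re}\tau-r),\qquad r=\rho-i\Theta u(\rho),\qquad f(\tau)=f(\rho)-i\Theta u(\rho)^2 .\end{gathered}} \tag{2.10}$$
This holds for any analytic $f$ wherever $f'\ne0$, so it also covers charge and a cosmological constant. The solution is analytic near $\Theta=0$, so its Taylor series is the SW series. At finite $\Theta$ we take its analytic continuation along the real axis.

For Schwarzschild, $f=1-2m/r$ and $u=m/r^2$. Then
$$r=\rho-\frac{i\Theta m}{\rho^2},\qquad \frac1\tau=\frac{3\rho-r}{2\rho^2},\qquad \tau'=\frac{\tau^2}{\rho^2}. \tag{2.11}$$
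Write $\rho=a(1+iq)$ and $x=q^2$. The imaginary and real parts of the first equation give
$$a^3=\frac{\Theta m(1-x)}{q(1+x)^2},\qquad r=a\,\frac{1-3x}{1-x},\qquad \frac{dr}{dq}=-\frac{aJ}{3q(1+x)(1-x)^2}, \tag{2.12}$$
where $J=1+15x-9x^2+9x^3$ is positive on $[0,1]$. As $q$ increases from $0$ to $1$, the coordinate $r$ decreases from $+\infty$ to $-\infty$. It vanishes at $x=1/3$, and no branch point is met.

Writing $1/\tau=U-iV$ and using $(1/\tau)'=-1/\rho^2$, we find
$$U=\frac{1+3x}{a(1+x)^2},\quad V=\frac{q(1+6x-3x^2)}{2a(1-x)(1+x)^2},\quad U'=-\frac{1-x}{a^2(1+x)^2},\quad V'=-\frac{2q}{a^2(1+x)^2}. \tag{2.13}$$
The phase of $\tau/\rho$ is
$$\psi=\arctan q-\arctan\!\big[\tfrac32q(1-x)\big],\qquad \tan\psi=\frac{q(3x-1)}{2+3x-3x^2}. \tag{2.14}$$
The exact metric therefore takes the form
$$d\hat s^2=H\big[-(1-2mZ)\,dv^2+2\,dv\,dr\big]+\hat r^2d\Omega^2, \tag{2.15}$$
with $H=|\tau/\rho|^{4\gamma}\cos4\gamma\psi$ and $Z=U+V\tan4\gamma\psi$.

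### 2.4 The other radial twists

Three other choices suggest themselves. None gives a regular Killing horizon.

**The $r$–$t$ twist in Schwarzschild time.** In the static frame $\omega_t$ again has eigenvalues $\pm u$. Hence (2.9) applies with the same $\tau$, and
$$\hat g_{tt}=-H(1-2mZ),\qquad \hat g_{rr}=\operatorname{Re}\big[(\tau')^{2\gamma}/f(\tau)\big].$$
Since $\operatorname{Im}f(\tau)=2mV>0$, the component $\hat g_{rr}$ has no pole. We show in Section 3 that the zero $r_h$ of $\hat g_{tt}$, when it exists, is simple. Suppose $\hat g_{rr}$ vanishes there to order $j\ge0$. The sectional curvature of the $(t,r)$ plane, for a metric $-\mathcal F dt^2+\mathcal B\,dr^2$, is
$$-\frac1{\sqrt{\mathcal F\mathcal B}}\Big(\frac{\mathcal F'}{2\sqrt{\mathcal F\mathcal B}}\Big)'\ \propto\ (r-r_h)^{-2-j}.$$
The horizon is replaced by a curvature singularity.

This also shows how poles arise in perturbation theory. We have $f(\tau)=f+i\Theta m^2/r^4+\dots$, so expanding $1/f(\tau)$ produces ever higher powers of $1/f$.

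**The $r$–$\phi$ twist in Schwarzschild time**, which is the twist of Ref. [6]. Put $A=\sqrt f$. The equations (2.5) for $\mu=t,r,\phi$ contain no $\theta$-derivatives, so they can be solved on the equator alone. There $\omega_\phi$ has the constant eigenvectors $\mathbf v_\pm=(\mathbf e_1\pm i\mathbf e_3)/\sqrt2$, with eigenvalues $\mp iA$. Equation (2.6) becomes real:
$$r=\rho_\pm\mp\Theta A(\rho_\pm),\qquad \int_{\tau_\pm}^{\rho_\pm}A=\pm\tfrac12\Theta A(\rho_\pm)^2. \tag{2.16}$$

The function $A$ is increasing and strictly concave, with $A(2m)=0$. For $r>2m$ the lower signs therefore have a unique solution with $2m<\rho_-<\tau_-<r$. For the upper signs, concavity and $\rho_+-2m\ge\Theta A(\rho_+)$ give
$$\Theta A'(\rho_+)<1,\qquad \int_{2m}^{\rho_+}A>\tfrac12\Theta A(\rho_+)^2 .$$
Hence $\tau_+$ is analytic and exceeds $2m$ for all $r\geq2m$. By (2.8), the equatorial metric is $-N^2dt^2+B^2dr^2+Q^2d\phi^2$, with $N=\hat E^0_t$ and
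$$B^2=\tfrac12\sum_\pm\frac{(\tau_\pm')^{2\gamma}}{f(\tau_\pm)},\qquad Q^2=\tfrac12\sum_\pm(\tau_\pm')^{2\gamma}\tau_\pm^2 . \tag{2.17}$$
The equator is the fixed set of a reflection. It is therefore totally geodesic, and its sectional curvatures are those of the space-time.

For $\gamma=0$ we have $N=A(r)$. Let $\epsilon=r-2m\to0$. Near $2m$ we have $\int_{2m}^\rho A=\frac{4m}3A(\rho)^3\,[1+O(A^2)]$, and (2.16) gives
$$A(\rho_-)=\frac{\epsilon}{\Theta}\,[1+O(\epsilon)],\qquad A(\tau_-)^3=\frac{3\epsilon^2}{8m\Theta}\,[1+O(\epsilon)],$$
with convergent series in the brackets. The proper distance $L=\int_{2m}^r B\,dr$ is then an analytic function of $\epsilon^{1/3}$ with a simple zero. So $N$ equals $L^{3/2}$ times a non-vanishing analytic function, and
$$-\frac{1}{N}\frac{d^2N}{dL^2}=-\frac{3}{4L^2}+O(L^{-1}). \tag{2.18}$$
The curvature diverges at $r=2m$ for every $\Theta>0$. Appendix A proves that for $\gamma=1$ and small $\Theta/m$ the curvature also diverges at the outermost zero of $N$.

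**The $r$–$\phi$ twist in advanced time.** Here each order of the series is regular at $r=2m$. However, the Killing horizon is lost at order $\Theta^2$ for every $\gamma$, as we show in Appendix B.

## 3 Thermodynamic properties of the NC Schwarzschild black hole

We now study the metric (2.15). At large $r$ we have $q\simeq\Theta m/r^3$, and the corrections are of relative order $\Theta^2m^2/r^6$. The ADM mass is therefore exactly $m$. Where $H$ and $\hat r$ are positive, a solution of $2mZ=1$ is a regular Killing horizon of $\partial_v$, with surface gravity
$$\hat\kappa=-mZ'(r_h). \tag{3.1}$$

Until Section 3.6 we use the minimal tetrad, for which $H=1$, $\hat r=r$ and $Z=U$. By (2.12) and (2.13), $U$ decreases strictly on $r>0$, from $U(0)=\frac{3\sqrt3}{4}(\Theta m)^{-1/3}$ to zero. **There is exactly one horizon if $m>m_0$ and none otherwise**, where
$$m_0^2=\frac{8\,\Theta}{81\sqrt3},\qquad m_0\approx0.239\sqrt\Theta . \tag{3.2}$$
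Since $U$ is smooth at $r=0$, the Kretschmann scalar grows like $r^{-4}$ instead of $r^{-6}$. The singularity is weakened but not removed.

From now on $q$ and $x=q^2$ denote horizon values. The horizon condition reads $a=2m(1+3x)/(1+x)^2$, and (2.12) gives
$$m^2=\frac{\Theta(1-x)(1+x)^4}{8q(1+3x)^3},\qquad r_h=\frac{2m(1-9x^2)}{(1-x)(1+x)^2},\qquad 0<x<\tfrac13 . \tag{3.3}$$
The parameter $x$ labels the black holes uniquely, because
$$\frac{d\ln m^2}{dx}=-\frac{J}{2x(1-x^2)(1+3x)}<0 . \tag{3.4}$$

### 3.1 Hawking temperature

The temperature $\hat T=\hat\kappa/2\pi$ is uniform over the horizon. Equations (3.1), (2.13) and (3.3) give
$$\boxed{\hat T=\frac1{8\pi m}\,\frac{(1-x)(1+x)^2}{(1+3x)^2}=\frac1{2\pi}\sqrt{\frac{q(1-x)}{2\Theta(1+3x)}}}\,. \tag{3.5}$$
It is always below the Hawking value. Its logarithmic derivative is
$$\frac{d\ln\hat T^2}{dx}=\frac{1-6x-3x^2}{2x(1-x)(1+3x)} . \tag{3.6}$$
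The only zero is $x_c=2/\sqrt3-1$, which lies in $(0,1/3)$. Thus the temperature has a single maximum,
$$\hat T_{\max}=\frac1{2\pi}\Big(\frac{\sqrt{x_c}}{2\sqrt3\,\Theta}\Big)^{1/2}\approx\frac{0.0536}{\sqrt\Theta},\qquad\text{at}\quad m_c\approx0.390\sqrt\Theta . \tag{3.7}$$
Below $m_c$ the black hole cools as it shrinks. As $m\to m_0$ its radius tends to zero, and its temperature tends to
$$\hat T_0=\frac{1}{2\pi(6\sqrt3\,\Theta)^{1/2}}\approx\frac{0.0494}{\sqrt\Theta}. \tag{3.8}$$

For large masses $x\simeq\Theta^2/64m^4$, and
$$\hat T=\frac1{8\pi m}\Big[1-\frac{5\Theta^2}{64m^4}+O\Big(\frac{\Theta^4}{m^8}\Big)\Big]. \tag{3.9}$$
The truncated expression vanishes at a finite mass, as the second-order temperature of Ref. [6] does. The exact temperature never vanishes.

### 3.2 Entropy

We define the entropy by the first law $dm=\hat T\,d\hat S$, with $\hat S=0$ where the horizon area vanishes. From (3.3) and (3.5), $m/\hat T=\pi\Theta(1+x)^2/[q(1+3x)]$. Together with (3.4) this gives
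$$\frac{d\hat S}{dq}=-\frac{\pi\Theta}2\,\frac{(1+x)J}{x(1-x)(1+3x)^2}=-\frac{\pi\Theta}2\Big[\frac1x-1+\frac2{1-x}+\frac2{1+3x}+\frac8{(1+3x)^2}\Big].$$
Integrating, we obtain
$$\begin{gathered}\hat S=\frac{\pi\Theta}2\Big[\Sigma(q)-\Sigma\big(1/\sqrt3\big)\Big],\\ \Sigma(q)=\frac1q+q-\frac{4q}{1+3q^2}-2\operatorname{artanh}q-2\sqrt3\arctan(\sqrt3\,q).\end{gathered} \tag{3.10}$$
For large masses, $\hat S=4\pi m^2+\text{const}-5\pi\Theta^2/16m^2+\dots$, with no logarithmic term.

If one keeps the area law instead, the first law acquires a factor, as proposed in Ref. [6]. Scaling gives $rU'+3m\,\partial_mU=-U$. Differentiating $2mU=1$ then gives $\hat\kappa\,dr_h=(1+\hat\kappa r_h)\,dm/3m$. Since $2\hat\kappa r_h=(1-3x)/(1+3x)$, the exact relation is
$$\hat T\,d(\pi r_h^2)=\frac{1-3x}{1-x^2}\,dm . \tag{3.11}$$

### 3.3 Heat capacity

Dividing (3.4) by (3.6) gives
$$\hat C=\frac{dm}{d\hat T}=-\frac{\pi\Theta\,(1+x)\,J}{q\,(1+3x)\,(1-6x-3x^2)} . \tag{3.12}$$
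The heat capacity is negative for $m>m_c$ and approaches $-8\pi m^2$ at large mass. It is positive for $m_0<m<m_c$, so these small black holes are locally thermodynamically stable. The two branches are separated by **exactly one Davies point** [20], at which $\hat C$ has a simple pole. None of this depends on the choice of entropy.

### 3.4 Helmholtz free energy

The free energy $\hat F=m-\hat T\hat S$ satisfies $d\hat F=-\hat S\,d\hat T$. At each temperature between $\hat T_0$ and $\hat T_{\max}$ there is one small and one large black hole. The two branches meet in a cusp at $\hat T_{\max}$, and
$$\hat F_{\rm large}(T)-\hat F_{\rm small}(T)=\int_T^{\hat T_{\max}}\big(\hat S_{\rm large}-\hat S_{\rm small}\big)\,dT'>0 . \tag{3.13}$$
The small black hole is therefore favoured over the large one throughout this range. The branches never cross, so there is no first-order transition between them. No black hole exists above $\hat T_{\max}$.

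### 3.5 The black hole pressure

The exact metric supplies a pressure through its Einstein tensor. The mass function $\mu=mrU$ satisfies $\mu'=6mx/[a(1+x)^2]$, where $x$ is taken at the radius $r$. This is positive and decreases outwards. The effective density $\mu'/4\pi r^2$ is therefore positive and decreasing, which for a metric of this form is the weak energy condition.

The radial pressure is $-\mu'/4\pi r^2$. On the horizon it equals
$$\hat P=-\frac{3x}{4\pi r_h^2(1+3x)}=-\frac{1-2\hat\kappa r_h}{8\pi r_h^2}. \tag{3.14}$$
It obeys Padmanabhan's horizon identity [21], $d(r_h/2)=\hat T\,d(\pi r_h^2)-\hat P\,d(4\pi r_h^3/3)$. Unlike the pressure introduced by hand in Ref. [6], it vanishes when $\Theta\to0$.

### 3.6 The completed Chamseddine tetrad

We now take $\gamma=1$. Put $\Delta=4+9x(1-x)^2$, which lies between $4$ and $16/3$. From (2.14),
$$\psi_q\equiv\frac{d\psi}{dq}=\frac1{1+x}-\frac{6(1-3x)}{\Delta}.$$
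For $x\le1/3$ we have $|\psi|\le q(1-3q^2)/2\le1/9$. For $x\ge1/3$ the angle $\psi$ increases from $0$ to $\pi/4$, so it reaches $\pi/8$ at a unique $q_*<1$. Thus $H>0$ for $0<q<q_*$.

The areal radius is
$$\hat r=a\Big[\frac{8(1-x)^2(1+3x)}{\Delta}-\frac{1-3x}{1-x}\Big].$$
It is positive, because $8(1+3x)/\Delta\ge3/2$ and $1-3x\le(1-x)^3$. The metric is therefore regular for $0<q<q_*$, even where the coordinate $r$ is negative.

Equations (2.12) and (2.13) give
$$-a^2(1+x)^2Z'=1-x+2q\tan4\psi+\frac{6x(1-x^2)(1+6x-3x^2)}{J}\,\frac{\psi_q}{\cos^24\psi}. \tag{3.15}$$
We claim that the right side is positive for $0<q<q_*$. For $x\ge1/3$ no term is negative. For $x\le1/3$ we use the bounds
$$|\tan4\psi|<\tfrac12,\qquad \psi_q\ge\tfrac12(7x-1),\qquad (1-x^2)(1+6x-3x^2)\le J .$$

- If $1/7\le x\le1/3$, the last term is non-negative. The sum is at least $\frac23-\frac1{\sqrt3}>0$.
- If $x<1/7$, the last term is at least $-\frac{15}4x(1-7x)\ge-\frac{15}{112}$. The sum is at least $\frac67-\frac1{\sqrt7}-\frac{15}{112}>0$.

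Hence $Z$ increases strictly from $0$ to $+\infty$ as $q$ goes from $0$ to $q_*$. **For every $m>0$ there is exactly one horizon in this region, and it is non-degenerate.**

On the horizon $8\pi m\hat T=-Z'/Z^2$. The scale $a$ cancels from this ratio, leaving a continuous positive function of $q$ alone. It tends to $1$ as $q\to0$, and to the finite positive value $-4\psi'/V$ as $q\to q_*$. So there are constants $c_1,c_2>0$, independent of $m$ and $\Theta$, such that
$$\frac{c_1}{m}\le\hat T\le\frac{c_2}{m}\qquad\text{for all }m>0. \tag{3.16}$$

Expanding (3.15) at small $q$ gives $8\pi m\hat T=1-5\Theta^2/32m^4+\dots$. This has the same form as (3.9), and would again suggest a maximal temperature and a cold remnant. The bound (3.16) shows that the exact temperature is unbounded and has no zero.

## 4 Conclusions

We have defined tetrad-independent metrics in NC gauge theory of gravity and summed their SW series for the twist $[r,v]=i\Theta$. The result (2.10) is a black hole with a radial twist and a regular Killing horizon. Its thermodynamics can be followed down to masses where the second-order formulas fail. Our findings are as follows.

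- With the minimal tetrad, the maximal temperature, the Davies point, the stable branch and the minimal mass are exact properties. They are given by (3.2)–(3.12).
- With the completed Chamseddine tetrad, there is no minimal mass and no upper bound on the temperature.
- Neither tetrad gives a remnant of zero temperature, although both truncated temperatures have a zero. Second-order results cannot decide how evaporation ends.
- For the twist of Ref. [6], summing the frame-independent series gives a curvature singularity on the equator in place of the horizon.

These results have limits. The last statement is proved for all $\Theta$ when $\gamma=0$, but only for small $\Theta/m$ when $\gamma=1$. We have not determined the sign of the heat capacity at all masses for $\gamma=1$. As in Refs. [5–7], the metric is defined by the SW map and is not derived from deformed field equations. The temperature is the semiclassical one given by its surface gravity. The regular twist involves time, and such twists are known to raise unitarity problems in perturbative field theory [22].

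Finally, gauge invariance alone does not select $\gamma$. The minimal tetrad has the advantage of keeping $r$ an affine and areal coordinate, but a definite prediction for the end point requires a dynamical principle that fixes this choice.

## A The $r$–$\phi$ twist in Schwarzschild time for $\gamma=1$

On the equator, let $\beta$ be the row $(\hat\omega_t)^0{}_j$. Equation (2.5) gives
$$\partial_s\beta=\tfrac12\beta'W,\qquad \partial_sN=\tfrac12\big(\beta'\hat E_\phi+\beta W\hat E_r\big).$$
By (2.8),
$$\beta=\sum_\pm\frac{u(\tau_\pm)}{\sqrt2}\mathbf v_\pm^\dagger,\qquad \hat E_r=\sum_\pm\frac{\tau_\pm'}{\sqrt2\,A(\tau_\pm)}\mathbf v_\pm,\qquad \hat E_\phi=\sum_\pm\frac{\mp i\,\tau_\pm\tau_\pm'}{\sqrt2}\mathbf v_\pm .$$
Using (2.7) and $(u+ru')/A=-A'$, we get $\partial_sN=-\frac12\sum_\pm\partial_sA(\tau_\pm)$. Therefore
$$N=2A(r)-\tfrac12\big[A(\tau_+)+A(\tau_-)\big].$$

Put $\delta=\Theta/4m$, $A(r)=\delta\ell$ and $z=\sqrt{1+\ell^2}$. Since $f'\le1/2m$, Eq. (2.16) gives $f(\rho_+)-f(r)\le2\delta A(\rho_+)$, and hence $A(\rho_+)\le A(r)+2\delta$. Also $\tau_+<\rho_+$ and $\tau_-<r$. It follows that $N>A(r)-\delta$, so $N>0$ for $z\ge\sqrt2$.

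Now insert $r-2m=2mA^2/(1-A^2)$ in (2.16) and let $\delta\to0$. We obtain
$$\frac{A(\rho_\pm)}\delta\to z\pm1,\qquad \frac{A(\tau_\pm)^3}{\delta^3}\to(z\pm1)^2\big(z\mp\tfrac12\big),\qquad (\tau_\pm')^3\to\frac{z\pm1}{z\mp\frac12}.$$
By the implicit function theorem, the convergence holds with derivatives on compact subsets of $z>1$. At $z=16/15$ we have $\ell<0.372$, while the limits of $A(\tau_\pm)/\delta$ exceed $1.34$ and $0.19$. So $N<0$ there for small $\delta$, and the outermost zero of $N$ lies in $16/15<z<\sqrt2$.

In the same limit $Q^2\to2m^2\sum_\pm(\tau'_\pm)^2$. The $z$-derivative of this sum is
$$-\frac1{\tau_+'(z-\frac12)^2}+\frac1{\tau_-'(z+\frac12)^2}.$$
It is negative precisely when $\frac{z+1}{z-1}<\big(\frac{z+1/2}{z-1/2}\big)^5$. On our interval the left side is at most $31$ and the right side exceeds $32$. Thus $Q'\neq0$ at the outermost zero of $N$, where $B$ and $Q$ are finite and positive. Since $N$ is analytic, the sectional curvature $-N'Q'/(B^2NQ)$ diverges there.

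## B The $r$–$\phi$ twist in advanced time

We use the frame of Section 2.3, with $\sigma=\sin\theta$ and $c=\cos\theta$. Write $e_v=k$, $e_r=n$, $e_\theta=rp$ and $e_\phi=r\sigma b$, where $p$ and $b$ are unit vectors. Then $k\cdot k=-f$, $k\cdot n=1$, $n\cdot n=0$, $k'=-un$ and $n'=0$. With $(X\wedge Y)\zeta=X(Y\cdot\zeta)-Y(X\cdot\zeta)$, the connection is
$$\omega_v=u\,k\wedge n,\qquad \omega_\theta=p\wedge(k+fn),\qquad \omega_\phi=b\wedge\nu,\qquad \nu=\sigma(k+fn)+cp .$$

Let a superscript $(j)$ denote the coefficient of $s^j$. At first order, (2.5) gives $E_r^{(1)}=0$ and
$$E^{(1)}_v=\tfrac12(\gamma-1)\sigma u\,b,\qquad E^{(1)}_\theta=\tfrac12c\,b,\qquad E^{(1)}_\phi=-\tfrac12\sigma(\nu+\gamma r\sigma u\,n),$$
$$W^{(1)}=-\tfrac12\sigma u(n\otimes\nu+\nu\otimes n)-\sigma^2u\,b\otimes b,\qquad \omega^{(1)}_\mu=-\tfrac12\big(b\otimes\omega_\mu'\nu+\omega_\mu'\nu\otimes b\big),$$
where $\mu=v,\theta$ in the last formula. Inserting these in (2.5), with $ru'=-2u$ and $ru''=-3u'$, gives
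$$4E^{(2)}_v=\big(\tfrac12-\gamma-\gamma^2\big)\sigma^2u^2n+\big(\tfrac12-\gamma\big)\sigma u'\nu+\tfrac12\gamma\sigma^2u'k,$$
$$4E^{(2)}_\theta=-\tfrac12(1+\gamma)\sigma cu\,n-\tfrac12\gamma\sigma^2u\,p .$$

The coefficient of $\Theta^2$ in the metric is $h_{\mu\nu}=E^{(1)}_\mu\!\cdot E^{(1)}_\nu-e_\mu\cdot E^{(2)}_\nu-e_\nu\cdot E^{(2)}_\mu$. At $r=2m$,
$$h_{vv}=\tfrac34\gamma^2\sigma^2u^2,\qquad h_{v\theta}=\tfrac18(1-\gamma)\sigma cu .$$
The vector $\partial_v$ is null on the surface $r=2m+\Theta^2h_{vv}/2u$. This surface is a Killing horizon only if $\partial_v$ is normal to it, which requires $h_{v\theta}+\partial_\theta h_{vv}/2u=0$. Adding an $O(\Theta^2)$ multiple of $\partial_\phi$ to the generator does not change this condition. However,
$$h_{v\theta}+\frac{\partial_\theta h_{vv}}{2u}=\tfrac18\big(1-\gamma+6\gamma^2\big)\,u\sin\theta\cos\theta ,$$
and $1-\gamma+6\gamma^2>0$ for every real $\gamma$.

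## References

1. S. W. Hawking, Commun. Math. Phys. 43 (1975) 199.
2. P. Nicolini, A. Smailagic and E. Spallucci, arXiv:gr-qc/0510112.
3. N. Seiberg and E. Witten, JHEP 09 (1999) 032.
4. A. H. Chamseddine, arXiv:hep-th/0009153.
5. M. Chaichian, A. Tureanu and G. Zet, arXiv:0710.2075.
6. A. Touati and S. Zaim, Annals Phys. 455 (2023) 169394, arXiv:2204.01901.
7. T. Jurić, A. N. Kumara and F. Požar, Nucl. Phys. B 1017 (2025) 116950, arXiv:2503.08560.
8. A. A. Araújo Filho and I. P. Lobo, arXiv:2512.14310.
9. A. A. Araújo Filho, I. P. Lobo, P. H. M. Barros and A. R. Queiroz, arXiv:2601.13171.
10. S. Zaim and F. Z. Bara, arXiv:2607.11991.
11. A. Touati, arXiv:2606.12470.
12. W. Qiu, E. Di Grezia and G. Esposito, arXiv:2612.05931.
13. P.-M. Ho, W.-H. Shao and T. Yoda, arXiv:2604.04774.
14. K. Ülker and B. Yapışkan, arXiv:0712.0506.
15. K. S. Stelle and P. C. West, Phys. Rev. D 21 (1980) 1466; G. Grignani and G. Nardelli, Phys. Rev. D 45 (1992) 2719.
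16. D. Gočanin and V. Radovanović, arXiv:1708.07437.
17. S. Marculescu and F. Ruiz Ruiz, arXiv:0808.2066.
18. T. Asakawa and I. Kishimoto, JHEP 11 (1999) 024.
19. R. Jackiw, S.-Y. Pi and A. P. Polychronakos, arXiv:hep-th/0206014.
20. P. C. W. Davies, Proc. R. Soc. Lond. A 353 (1977) 499.
21. T. Padmanabhan, Class. Quantum Grav. 19 (2002) 5387.
22. J. Gomis and T. Mehen, Nucl. Phys. B 591 (2000) 265.
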